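# A sharp existence threshold for the side-stepping model of lane formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine when the cross-diffusion system of Burger, Hittmeir, Ranetbauer and Wolfram for two counter-flowing pedestrian groups can be solved. We keep all terms of the model, including the mixed derivatives caused by a preferred side for evasion. Global bounded weak solutions exist for all initial data if and only if $\gamma_0>0$ and $(\gamma_1-\gamma_2)^2\le 8\gamma_0(1-\alpha)$. Here $\gamma_0$ is the lateral diffusivity, $\gamma_1,\gamma_2$ are the side-stepping rates and $\alpha$ measures cohesion. For all other parameters we construct continuous data, arbitrarily close to a constant, which admit no weak solution on any time interval. Furthermore we prove weak-strong uniqueness in the whole range of existence.

## 1. Introduction

Pedestrians who meet an opposing stream in a corridor tend to sort themselves into lanes. Models for this and other crowd phenomena range from particle systems and cellular automata to conservation laws, cf. [2]. Lattice models with size exclusion lead to degenerate cross-diffusion systems. These have no maximum principle and are usually analyzed by entropy methods, cf. [3], [10], [12].

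Burger, Hittmeir, Ranetbauer and Wolfram [4] derived such a system for two groups whose members follow each other and step aside when approached. They proved global existence of weak solutions for $\gamma_0>0$, $\alpha=0$ and $\gamma_1=\gamma_2$. They also indicated an extension to $0<\alpha\le\frac12$ for a truncated system, in which $\gamma_1-\gamma_2$ is of the order of the lattice size and the mixed derivatives are discarded. For a related model of crossing flows, Hittmeir, Ranetbauer, Schmeiser and Wolfram [8] absorb the mixed terms if $\frac18<\gamma_0<1$ and $|\gamma_1-\gamma_2|<\frac1{33}\min\{2\gamma_0-\frac14,\frac12(1-\gamma_0)\}$. We know of no existence result for the complete counterflow system with $\gamma_1\ne\gamma_2$.

In the general theory, parabolicity in the sense of Petrovskii gives local regular solutions, cf. [1], [6], and is necessary for an entropy structure, cf. [5]. Neither fact decides whether weak solutions exist for all data.

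In this paper we show that, for the model of [4], they exist exactly when the system is parabolic at all interior states. The entropy and the approximation scheme are those of [4], and the compactness argument is a variant of that in [12]. There are two new ingredients.

The first is an exact factorization of the mixed term in the entropy dissipation. It gives a dissipation bound which is uniform up to and including the threshold.

The second is a nonexistence proof for weak solutions. We show that an oscillation of amplitude $a$ in a nonparabolic mode costs much more than $a^2$ in the squared $L^2(H^1)$ norm, and then place too many such oscillations into one continuous function. Oscillating test functions are classical in the study of ill-posedness, cf. [11], and the complex Riesz products we use come from the theory of lacunary series, cf. [13]. Our weak-strong uniqueness result adapts the relative entropy method as used in [9], [7].

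This paper is organized as follows. Section 2 recalls the model, and Section 3 treats its entropy and its principal symbol. The main result is stated and proved in Section 4. In Section 5 we apply it to the parameters considered in [4].

## 2. Mathematical modelling

Let $\Omega=(\mathbb R/2L_x\mathbb Z)\times(-L_y,L_y)$ be a periodic corridor with points $\mathbf x=(x,y)$. The densities of the groups walking to the right and to the left are $r$ and $b$. We set
$$U=(r,b),\qquad \rho=r+b,\qquad s=1-\rho,\qquad \mathcal M=\{r>0,\ b>0,\ s>0\}.$$
We consider the system
$$\partial_tU+\nabla\cdot J=0,\qquad J=f(U)-\tfrac h2F, \tag{1}$$
with no flux through the walls $y=\pm L_y$. The rows of $f$ are
$$f_r=sr\,(1+\alpha r,\,-\beta b),\qquad f_b=sb\,(-1-\alpha b,\ \beta r).$$
The first row of $F$ has the components
$$\begin{aligned}
F_r^x&=(1-2\alpha r)\,s\,\partial_xr-r(1+\alpha r)\,\partial_xs,\\
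F_r^y&=2\gamma_0(s\,\partial_yr-r\,\partial_ys)+2\gamma\big(s\,\partial_y(rb)-rb\,\partial_ys\big)+2\delta\, rs\,\partial_xb,
\end{aligned}$$
and $F_b$ is obtained by exchanging $r$ and $b$. Throughout, $h>0$, $\alpha,\gamma_0,\gamma\ge0$ and $\beta,\delta\in\mathbb R$.

With $\gamma=\frac12(\gamma_1+\gamma_2)$, the *complete system* of [4, Section 2.2] is the case $\beta=\delta=\gamma_1-\gamma_2$. The *truncated system* of [4, Section 2.3] is the case $\beta=h$, $\delta=0$. The decisive condition will be
$$\gamma_0>0\qquad\text{and}\qquad \delta^2\le8\gamma_0(1-\alpha). \tag{P}$$
Note that (P) implies $\alpha\le1$.

We write the columns of $F$ as $F^i=\sum_jA_{ij}(U)\partial_jU$, with polynomial $2\times2$ matrices $A_{ij}$. Every entry of $F$ is a combination, with polynomial coefficients, of $\nabla s$ and
$$s\nabla r=\nabla(sr)-r\nabla s,\qquad s\nabla b=\nabla(sb)-b\nabla s. \tag{2}$$
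Hence $F$ is linear in $\nabla Z$ with coefficients polynomial in $U$, where
$$Z=Z(U)=(s,sr,sb).$$
For nonsmooth $U$ we use (2) as a definition. In particular $|J|\le C(1+|\nabla Z|)$.

## 3. Basic properties

### 3.1. Entropy functional

Following [4], we use
$$\mathcal E(U)=\int_\Omega E(U)\,d\mathbf x,\qquad E=r(\log r-1)+b(\log b-1)+\tfrac12s(\log s-1).$$
We omit the linear potentials of [4], which are not periodic, and treat the drift as a perturbation. The entropy variables are
$$w=(u,v)=E'(U)=\big(\log r-\tfrac12\log s,\ \log b-\tfrac12\log s\big).$$
Smooth solutions with values in $\mathcal M$ satisfy $\frac{d}{dt}\mathcal E=\int_\Omega (R-\frac h2D)\,d\mathbf x$, where
$$D=F:\nabla w,\qquad R=f:\nabla w .$$
Since $sr\nabla u=s\nabla r-\frac r2\nabla s$, and similarly for $v$, the term $R$ is also linear in $\nabla Z$ with polynomial coefficients. We further set
$$\mathcal D=|s\nabla\sqrt r|^2+|s\nabla\sqrt b|^2+|\nabla\sqrt s|^2$$
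and note that $|\nabla Z|^2\le12\,\mathcal D$.

**Lemma 1.** *Assume (P) and let $c_0=\min\{1,2\gamma_0\}$. For every $U\in\mathcal M$ and every value of $\nabla U\in\mathbb R^{2\times2}$ we have $D\ge c_0\mathcal D$.*

*Proof.* Let $X=\partial_xU$ and $Y=\partial_yU$. Multiplying out gives
$$D=Q_\alpha(X)+2\gamma_0Q_0(Y)+\delta\,\mathcal B(X,Y)+2\gamma\,\frac{(s\,\partial_y(rb)-rb\,\partial_ys)^2}{srb},$$
where
$$\begin{aligned}
Q_\alpha(X)&=s\Big(\frac{X_1^2}r+\frac{X_2^2}b\Big)-2\alpha s|X|^2+\Big(\frac32+\frac{\rho+\alpha(r^2+b^2)}{2s}\Big)(X_1+X_2)^2,\\
\mathcal B(X,Y)&=2s(X_1Y_2+X_2Y_1)+(bX_1+rX_2)(Y_1+Y_2).
\end{aligned}$$
We introduce
$$\mu=\frac{b-r}\rho,\qquad \nu=\frac{2\sqrt{rb}}\rho,\qquad\kappa=\sqrt{\frac{1+s}2}.$$
Then $\mu^2+\nu^2=1$, $s\le\kappa^2$ and $\rho\kappa^2\le\frac12$. We write $X=(\frac r\rho\sigma+\omega,\ \frac b\rho\sigma-\omega)$ and normalize
$$\hat\sigma=\frac{\kappa\,\sigma}{\sqrt{s\rho}},\qquad\hat\omega=\frac{2\sqrt s\,\omega}{\nu\sqrt\rho}.$$
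The corresponding quantities for $Y$ carry a prime. The identities
$$\frac{X_1^2}r+\frac{X_2^2}b=\frac{\sigma^2}\rho+\frac{\rho\,\omega^2}{rb},\qquad \frac s\rho+\frac32+\frac\rho{2s}=\frac{\kappa^2}{s\rho}$$
show that $Q_0(X)=\hat\sigma^2+\hat\omega^2$. We split
$$Q_0=\mathcal N+\widetilde Q,\qquad \mathcal N(X)=\tfrac12\hat\sigma^2+s\hat\omega^2,\qquad\widetilde Q(X)=\tfrac12\hat\sigma^2+\rho\hat\omega^2 .$$

For the cohesion term, the Cauchy-Schwarz inequality and $2\rho s^2/\kappa^2\le2\rho s\le\frac12$ give
$$2s|X|^2=s\sigma^2+s(2\omega-\mu\sigma)^2=\rho\frac{s^2}{\kappa^2}\hat\sigma^2+\rho\Big(\nu\hat\omega-\mu\frac s\kappa\hat\sigma\Big)^2\le\widetilde Q(X).$$
Hence $Q_\alpha\ge\mathcal N+(1-\alpha)\widetilde Q$.

The mixed term factorizes as
$$\begin{aligned}
\mathcal B(X,Y)&=\nu^2\kappa^2\sigma\sigma'+2s\mu\,\sigma\omega'+2\kappa^2\mu\,\omega\sigma'-4s\,\omega\omega'\\
&=\rho\nu\begin{pmatrix}\frac s\kappa\hat\sigma&\hat\omega\end{pmatrix}\begin{pmatrix}\nu&\mu\\ \mu&-\nu\end{pmatrix}\begin{pmatrix}\kappa\hat\sigma'\\ \hat\omega'\end{pmatrix}.
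\end{aligned}$$
The matrix is orthogonal, $\nu\le1$ and $\rho s^2/\kappa^2\le\rho\kappa^2\le\frac12$. Therefore $\mathcal B(X,Y)^2\le\widetilde Q(X)\widetilde Q(Y)$, and (P) yields
$$|\delta\,\mathcal B(X,Y)|\le(1-\alpha)\widetilde Q(X)+2\gamma_0\widetilde Q(Y).$$
Altogether $D\ge\mathcal N(X)+2\gamma_0\mathcal N(Y)$. Finally, $s^3+\rho\le1+s$ implies
$$\mathcal N(X)=\frac{1+s}{4s\rho}\sigma^2+\frac{s^2\rho}{rb}\omega^2\ge\frac{s^2}4\Big(\frac{X_1^2}r+\frac{X_2^2}b\Big)+\frac{\sigma^2}{4s}.$$
The right-hand side is the part of $\mathcal D$ containing the $x$-derivatives. The same holds for $Y$, which concludes the proof. ∎

### 3.2. Positivity

The function $E$ is continuous on $\overline{\mathcal M}$, and its Hessian satisfies $E''\ge\operatorname{diag}(1/r,1/b)\ge I$ in $\mathcal M$. The relation $w=E'(U)$ means
$$r=e^u\sqrt s,\qquad b=e^v\sqrt s,\qquad s+(e^u+e^v)\sqrt s=1,$$
and the last equation has exactly one root $s\in(0,1)$. Hence $E':\mathcal M\to\mathbb R^2$ has a smooth, Lipschitz continuous inverse, as observed in [4].

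We can thus write $F=M(U)\nabla w$, where $M$ has the bounded smooth blocks $A_{ij}(U)E''(U)^{-1}$. Under (P), Lemma 1 shows that $M(U)$ is positive definite, uniformly on compact subsets of $\mathcal M$.

### 3.3. Parabolicity

Let $A(U,\xi)=\sum_{i,j}\xi_i\xi_jA_{ij}(U)$ and $\mathbf e=(1,-1)$.

**Lemma 2.** *If (P) holds, all eigenvalues of $A(U,\xi)$ have positive real part for $U\in\mathcal M$ and $\xi\ne0$. If (P) fails, there are a state $\bar U=(c,c)\in\mathcal M$, a unit vector $\xi$, and smooth functions $\lambda$, $\ell$ defined near $\bar U$ such that*
$$A(V,\xi)^T\ell(V)=\lambda(V)\ell(V),\qquad\lambda(V)\le0,\qquad\ell(V)\cdot\mathbf e=1. \tag{3}$$

*Proof.* Under (P), Lemma 1 with $\nabla U=X\otimes\xi$ gives $X^TE''(U)A(U,\xi)X>0$ for $X\neq0$. Since $E''$ is symmetric and positive definite, the first claim follows.

If $\gamma_0=0$, the matrix $A(V,(0,1))$ has two equal rows for every $V$. We then take $\xi=(0,1)$, $\lambda=0$ and $\ell=\mathbf e/2$.

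Now let $\gamma_0>0$ and $\delta^2>8\gamma_0(1-\alpha)$. Choose a unit vector $\xi$ with
$$(1-\alpha)\xi_1^2-\delta\xi_1\xi_2+2\gamma_0\xi_2^2<0.$$
At $r=b=c$ the matrix $A$ is symmetric, with eigenvectors $\mathbf e$ and $(1,1)$. The eigenvalue belonging to $\mathbf e$ is
$$(1-2c)\big[(1-2\alpha c)\xi_1^2-2\delta c\,\xi_1\xi_2+2\gamma_0\xi_2^2\big],$$
which is negative for $c<\frac12$ close to $\frac12$. The other eigenvalue tends to $(1+\frac\alpha2)\xi_1^2+(2\gamma_0+\gamma)\xi_2^2>0$ as $c\to\frac12$. The negative eigenvalue is therefore simple, and it continues smoothly together with its left eigenvector. ∎

## 4. Main result

We abbreviate $H^1=H^1(\Omega)$, whose elements are periodic in $x$.

**Definition.** A function $U:\Omega\times(0,T)\to\overline{\mathcal M}$ is a *weak solution* of (1) with datum $U_0$ if $Z(U)\in L^2(0,T;H^1)$, $\partial_tU\in L^2(0,T;(H^1)')$, $U(0)=U_0$ and
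$$\int_0^T\langle\partial_tU,\Phi\rangle\,dt=\int_0^T\!\!\int_\Omega J:\nabla\Phi\,d\mathbf x\,dt\qquad\text{for all }\Phi\in L^2(0,T;H^1).$$

This class contains the solutions of [4]. It asks only for the square integrability of the terms $\nabla s$, $s\nabla r$, $s\nabla b$ from which the flux is built, and it involves no entropy condition.

**Theorem 1 (Sharp global existence).**

*(a) Assume (P). For every measurable $U_0:\Omega\to\overline{\mathcal M}$ there is a function $U$ on $\Omega\times(0,\infty)$ which is a weak solution on $(0,T)$ for every $T$. It satisfies $\sqrt s,\ s\sqrt r,\ s\sqrt b\in L^2(0,T;H^1)$ and*
$$\mathcal E(U(t))+\frac{hc_0}4\int_0^t\!\!\int_\Omega\mathcal D\,d\mathbf x\,dt'\le\mathcal E(U_0)+Ct\qquad\text{for all }t\ge0, \tag{4}$$
*where $C$ depends only on the parameters and on $\Omega$.*

*(b) Assume that (P) fails. Then there is a constant state $\bar U\in\mathcal M$ such that every uniform neighbourhood of $\bar U$ contains a continuous datum $U_0:\overline\Omega\to\mathcal M$ for which no weak solution exists on any interval $(0,T)$.*

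In (4), $s\nabla\sqrt r$ stands for $\nabla(s\sqrt r)-\sqrt r\,\nabla s$, and likewise for $b$.

For the uniqueness statement we need a finer inequality. Given a weak solution, we define $D$ on $\{U\in\mathcal M\}$ as in Section 3.1, with $\nabla U$ obtained from (2). On $\{U\in\partial\mathcal M\}$ we set $D=c_1|\nabla Z|^2$, where $c_1=c_0/12$. Under (P) we then have $D\ge c_1|\nabla Z|^2$ almost everywhere. The finer inequality reads
$$\mathcal E(U(t))+\int_0^t\!\!\int_\Omega\Big(\frac h2D-R\Big)d\mathbf x\,dt'\le\mathcal E(U_0)\qquad\text{for all }t. \tag{5}$$

**Theorem 2 (Weak-strong uniqueness).** *Assume (P). The solutions constructed in Theorem 1(a) satisfy (5). Let $U$ be any weak solution satisfying (5), and let $U^*:\overline\Omega\times[0,T]\to\mathcal M$ be a Lipschitz continuous weak solution. Then, with $C$ depending on $U^*$ and $T$,*
$$\|U(t)-U^*(t)\|_{L^2}\le C\|U(0)-U^*(0)\|_{L^2}\qquad\text{for }0\le t\le T.$$

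### 4.1. Time discretization and regularization

Assume (P), let $0<\tau<1$ and set $U^0=U_0$. Given $U^{k-1}$, we look for $w^k\in H^1$ such that $U^k=(E')^{-1}(w^k)$ satisfies
$$\frac1\tau\int_\Omega(U^k-U^{k-1})\cdot\Phi\,d\mathbf x+\int_\Omega\Big(\frac h2M(U^k)\nabla w^k-f(U^k)\Big):\nabla\Phi\,d\mathbf x+\tau(w^k,\Phi)_{H^1}=0 \tag{6}$$
for all $\Phi\in H^1$.

For $\tilde w\in L^2$, replace $U^k$ in (6) by $\tilde U=(E')^{-1}(\tilde w)$. Since $M$ is bounded and nonnegative, the Lax-Milgram lemma gives a unique solution $w=\mathcal S(\tilde w)$, and $\|w\|_{H^1}\le C(\tau)$ independently of $\tilde w$.

If $\tilde w_n\to\tilde w$ in $L^2$, then $M(\tilde U_n)^T\nabla\Phi\to M(\tilde U)^T\nabla\Phi$ in $L^2$ by dominated convergence. So every weak $H^1$ limit point of $\mathcal S(\tilde w_n)$ equals $\mathcal S(\tilde w)$. Thus $\mathcal S:L^2\to L^2$ is continuous with relatively compact range, and Schauder's theorem gives a solution of (6).

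Choosing $\Phi=w^k$ and using the convexity of $E$, we obtain
$$\mathcal E(U^k)+\tau\int_\Omega\Big(\frac h2D^k-R^k\Big)d\mathbf x+\tau^2\|w^k\|_{H^1}^2\le\mathcal E(U^{k-1}). \tag{7}$$
Lemma 1 and $|R|\le C|\nabla Z|\le C\sqrt{\mathcal D}$ imply
$$\frac h2D-R\ge\frac{hc_0}4\mathcal D-C. \tag{8}$$
The chain rule is justified here because $c_0\mathcal D\le D\le C|\nabla w|^2$ pointwise, so that $\sqrt s$, $s\sqrt r$ and $s\sqrt b$ are smooth Lipschitz functions of $w$.

### 4.2. The limit $\tau\to0$

Let $U_\tau=U^k$ and $w_\tau=w^k$ on $((k-1)\tau,k\tau]$, and let $\hat U_\tau$ be the piecewise affine interpolant. We fix $T$; a diagonal argument then covers all $T$. Summing (7) and using (8) shows that
$$\sqrt{s_\tau},\quad s_\tau\sqrt{r_\tau},\quad s_\tau\sqrt{b_\tau},\quad Z_\tau,\quad\sqrt\tau\,w_\tau\qquad\text{are bounded in }L^2(0,T;H^1). \tag{9}$$
By (6), $\partial_t\hat U_\tau$ is bounded in $L^2(0,T;(H^1)')$. The embedding $L^2\subset(H^1)'$ is compact. By the Arzelà-Ascoli theorem, a subsequence therefore satisfies $U_\tau(t)\to U(t)$ in $(H^1)'$, uniformly in $t$, and hence weakly in $L^2$ for every $t$. The limit takes values in $\overline{\mathcal M}$ and $U(0)=U_0$.

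**Lemma 3.** *Along a subsequence, $g(U_\tau)\to g(U)$ almost everywhere for every $g\in C(\overline{\mathcal M})$ that vanishes on $\{s=0\}$. Moreover, for every polynomial $p$,*
$$p(U_\tau)\nabla Z_\tau\rightharpoonup p(U)\nabla Z(U)\qquad\text{weakly in }L^2(\Omega\times(0,T)).$$

*Proof.* Let $Z^\infty$ be a weak limit of $Z_\tau$ in $L^2(0,T;H^1)$. Since $U_\tau$ converges strongly in the dual space, $Z_\tau\otimes U_\tau\rightharpoonup Z^\infty\otimes U$.

As $s$ is affine in $U$, the first component of $Z^\infty$ is $s$. Consequently $s_\tau U_\tau\rightharpoonup sU$, that is, $Z^\infty=Z(U)$. It also follows that $s_\tau^2\rightharpoonup s^2$ and $s_\tau|U_\tau|^2\rightharpoonup s|U|^2$. Hence $s_\tau\to s$ in $L^2$ and $\iint s_\tau|U_\tau-U|^2\to0$. Along a subsequence, $s_\tau\to s$ a.e. and $U_\tau\to U$ a.e. on $\{s>0\}$. This proves the first claim, and the second on the set $\{s>0\}$.

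On $N=\{s=0\}$ we have $Z=0$, hence $\nabla Z=0$ a.e. So we must show that the weak limit vanishes on $N$. First,
$$|\nabla s_\tau|=2\sqrt{s_\tau}\,|\nabla\sqrt{s_\tau}|\to0\quad\text{in }L^1(N).$$
By (2) and $s\nabla b=-s\nabla r-s\nabla s$, it remains to treat terms of the form $p\,s\nabla r$. Regard $p$ as a polynomial in $(r,s)$ and choose a polynomial $q$ with $\partial_rq=p$. Then
$$p\,s\nabla r=\nabla(sq)-\partial_s(sq)\nabla s .$$
The functions $s_\tau q(U_\tau)$ are bounded in $L^2(0,T;H^1)$ and converge a.e. to $sq(U)$. Their gradients thus converge weakly to $\nabla(sq(U))$, which is zero a.e. on $N$. ∎

*Proof of Theorem 1(a) and of (5).* By Lemma 3, $J_\tau\rightharpoonup J$ and $R_\tau\rightharpoonup R$. By (9), $\tau w_\tau\to0$ in $L^2(0,T;H^1)$. We can therefore pass to the limit in (6), and $U$ is a weak solution.

Lemma 3 and (9) also identify the weak limits of $\nabla\sqrt{s_\tau}$, of
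$$s_\tau\nabla\sqrt{r_\tau}=\nabla(s_\tau\sqrt{r_\tau})-2\sqrt{s_\tau r_\tau}\,\nabla\sqrt{s_\tau},$$
and of the same expression for $b$. Now (4) follows from (7), (8) and weak lower semicontinuity.

For (5), let $\zeta\in C_c(\mathcal M)$ with $0\le\zeta\le1$, and set
$$D_\zeta=\zeta(U)D+(1-\zeta(U))c_1|\nabla Z|^2\le D.$$
This is a nonnegative quadratic form in $\nabla Z$. Its coefficients are continuous functions on $\overline{\mathcal M}$ which are constant near $\{s=0\}$. By Lemma 3 they converge boundedly and a.e. along $U_\tau$, so $\iint D_\zeta$ is lower semicontinuous along the sequence. This gives (5) with $D_\zeta$ in place of $D$. We conclude by letting $\zeta$ increase to the indicator function of $\mathcal M$. ∎

### 4.3. Nonexistence beyond the threshold

Assume that (P) fails, and take $\bar U$, $\xi$, $\lambda$, $\ell$ from Lemma 2. Let $\eta\in(0,1)$ be any number so small that the segment
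$$K=\{\bar U+z\mathbf e:|z|\le\eta\}$$
lies in $\mathcal M$ and (3) holds near $K$. On $K$ the function $s$ has a constant value $\bar s>0$. We fix a disc $B$ with closure in $(-L_x,L_x)\times(-L_y,L_y)$ and a function $0\le\chi\in C_c^\infty(B)$ with $\int\chi=1$. Its support is denoted by $S$.

**The initial datum.** Divide the positive integers into consecutive blocks $I_1,I_2,\dots$, where $I_m$ has $N_m=4^{6m}$ elements. For $n\in I_m$ we set
$$k_n=2^{4^n},\qquad\Lambda_n=4^m,\qquad\eta_m=2^{-m-1}\eta,\qquad a_n=\eta_mN_m^{-1/2}.$$
Then $k_{n-1}=k_n^{1/4}$, the numbers $\Lambda_n$ and $1/a_n$ grow at most polynomially in $n$, and
$$\Lambda_n^3a_n=\eta_m\to0,\qquad\sum_n\Lambda_na_n^2=\sum_m\frac{\eta^2}4=\infty. \tag{10}$$
For $\theta\in\mathbb R$ and $n\in I_m$ we define
$$\Pi_n=\prod_{j\in I_m,\ j<n}\big(1+iN_m^{-1/2}\cos k_j\theta\big),\qquad g_n=\operatorname{Re}\Pi_n,\qquad z_n=\sum_{j\le n}a_jg_j\cos k_j\theta .$$

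Any product of distinct factors from one block has modulus at most $(1+1/N_m)^{N_m/2}<2$. By telescoping,
$$\sum_{j\in I_m,\ j\le n}a_jg_j\cos k_j\theta=\eta_m\operatorname{Im}\big[\Pi_n(1+iN_m^{-1/2}\cos k_n\theta)\big],$$
and this is bounded by $2\eta_m$. Hence $|z_n|\le\eta$, and $z_n$ converges uniformly to a continuous function $z$. The product rule gives
$$|\Pi_n^{(p)}|+|z_{n-1}^{(p)}|\le Ck_{n-1}^p,\qquad p=0,1,2. \tag{11}$$

From now on these functions are evaluated at $\theta=\xi\cdot\mathbf x$. On $B$ we set
$$U_0=\bar U+z\,\mathbf e,\qquad V_n=\bar U+z_n\mathbf e,$$
and we extend $U_0$ to a continuous function $\overline\Omega\to K$. One integration by parts and (11) give, for $\psi\in C_c^\infty(B)$,
$$\Big|\int\psi\,\Pi_j\cos(k_j\xi\cdot\mathbf x)\,d\mathbf x\Big|\le Ck_{j-1}^{-3}\|\psi\|_{W^{1,1}}.$$
Summing over $j>n$, and over the earlier indices in the block of $n$, we obtain respectively
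$$\Big|\int\psi\,(U_0-V_n)\,d\mathbf x\Big|\le Ck_n^{-3}\|\psi\|_{W^{1,1}},\qquad\lim_{n\to\infty}\int\chi g_n\,d\mathbf x=1. \tag{12}$$

**The cost of one oscillation.** Suppose that $U$ is a weak solution on some interval $(0,T)$ with datum $U_0$. We set
$$G(t)=\|\nabla Z(t)\|_{L^2(B)},\qquad t_n=\frac{\Lambda_n}{k_n^2},\qquad d_n=\int_{t_{n+1}}^{t_n}G^2\,dt.$$
The times $t_n$ decrease to zero, and $G\in L^2(0,T)$.

**Lemma 4.** *There is $\varepsilon>0$ such that $d_n\ge\varepsilon^2\Lambda_na_n^2$ for all sufficiently large $n$.*

*Proof.* We abbreviate $k=k_n$, $a=a_n$, $\Lambda=\Lambda_n$ and $V=V_{n-1}$. Suppose that $d_n<\varepsilon^2\Lambda a^2$, where $\varepsilon\in(0,1)$ will be fixed at the end.

The constants $C$ do not depend on $n$ or $\varepsilon$. All estimates hold once $n$ is large enough, depending on $\varepsilon$, $T$ and $\|G\|_{L^2}$. We repeatedly use that a fixed power of $\Lambda$ times a negative power of $k$ is $o(a^2)$.

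Since $k\sqrt{t_{n+1}}\le2\sqrt\Lambda\,k^{-3}$, the Cauchy-Schwarz inequality gives
$$k\int_0^{t_n}(1+G)\,dt\le\frac\Lambda k+k\sqrt{t_{n+1}}\,\|G\|_{L^2}+\sqrt{\Lambda d_n}\le2\varepsilon\Lambda a. \tag{13}$$

*Step 1: The solution stays close to $V$.* Let $\varrho$ be a standard mollifier of radius $1/k$. All norms in this step are those of $L^2(S)$, and $0<t<t_n$. The equation and (13) yield
$$\|\varrho*(U(t)-U_0)\|\le Ck\int_0^t(1+G)\,dt'\le C\Lambda a.$$
By (11), (12) and $|V_n-V|\le Ca$,
$$\|\varrho*U_0-V\|\le C(k^{-2}+a+k^{-3/4})\le Ca.$$
Hence $\|\varrho*U(t)-V\|\le C\Lambda a$, and consequently $\|\varrho*s(t)-\bar s\|\le C\Lambda a$.

The identity
$$s(\mathbf x)\big(U(\mathbf x)-U(\mathbf x')\big)=(sU)(\mathbf x)-(sU)(\mathbf x')-\big(s(\mathbf x)-s(\mathbf x')\big)U(\mathbf x')$$
and the usual $H^1$ estimate for translations give
$$\|s(U-\varrho*U)\|+\|s-\varrho*s\|\le CG/k.$$
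We insert these bounds into
$$\bar s\,(U-V)=s(U-\varrho*U)+(\bar s-s)(U-\varrho*U)+\bar s\,(\varrho*U-V)$$
and find, for a.e. $t<t_n$,
$$\|U(t)-V\|\le C\big(G(t)/k+\Lambda a\big).$$
Using this on $(t_{n+1},t_n)$, and only the boundedness of $U$ on $(0,t_{n+1})$, we arrive at
$$\int_0^{t_n}\!\!\int_S\big(k^2|U-V|^2+k|U-V||\nabla Z|\big)\,d\mathbf x\,dt\le C(d_n+\Lambda^3a^2)+o(a^2)\le C\Lambda^3a^2. \tag{14}$$

*Step 2: Freezing the coefficients.* Let $\zeta$ be smooth, with $\zeta=0$ on $[0,\bar s/4]$ and $\zeta=1$ on $[\bar s/2,1]$. Then $W=\zeta(s)U$ is a smooth function of $Z$, so $|\nabla W|\le C|\nabla Z|$.

On $\{s>\bar s/2\}$ we have $W=U$ and $F^i=\sum_jA_{ij}(U)\partial_jW$ a.e. On the complement, $|U-V|\ge\bar s/4$. Therefore, a.e. in $B\times(0,T)$,
$$|U-W|\le C|U-V|^2,\qquad\Big|F^i-\sum_jA_{ij}(V)\partial_jW\Big|\le C|U-V||\nabla Z|. \tag{15}$$

*Step 3: The test function.* For $0\le t\le t_n$ we define
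$$\Psi=\chi\,\exp\Big(\frac h2\lambda(V)k^2t\Big)\,\ell(V),\qquad\varphi=\Big(1-\frac t{t_n}\Big)\Psi\cos(k\xi\cdot\mathbf x).$$
Because $\lambda\le0$ and $k^2t\le\Lambda$, (11) gives $|\nabla^p\Psi|\le C(\Lambda k^{1/4})^p$ for $p=0,1,2$. In particular $|\partial_t\varphi|\le Ck^2$ and $|\nabla\varphi|\le Ck$. The weak formulation reads
$$-\int U_0\cdot\varphi(0)\,d\mathbf x=\int_0^{t_n}\!\!\int\big(U\cdot\partial_t\varphi+J:\nabla\varphi\big)\,d\mathbf x\,dt .$$
The drift contributes $O(kt_n)=o(a^2)$. By (14), (15) and an integration by parts, the right-hand side equals
$$\int_0^{t_n}\!\!\int W\cdot\mathcal L\varphi\,d\mathbf x\,dt+O(\Lambda^3a^2),\qquad\mathcal L\varphi=\partial_t\varphi+\frac h2\sum_{i,j}\partial_j\big(A_{ij}(V)^T\partial_i\varphi\big).$$
By (3), the terms containing $\lambda k^2$ cancel, and
$$\mathcal L\varphi=-\frac1{t_n}\Psi\cos(k\xi\cdot\mathbf x)+O(\Lambda k^{5/4}).$$
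The remainder contributes $O(\Lambda^2k^{-3/4})=o(a^2)$. For the main term, another integration by parts gives
$$\Big|\int W\cdot\Psi\cos(k\xi\cdot\mathbf x)\,d\mathbf x\Big|\le\frac Ck\big(G+\Lambda k^{1/4}\big).$$
Since $1/(kt_n)=k/\Lambda$, estimate (13) now implies
$$\Big|\int U_0\cdot\varphi(0)\,d\mathbf x\Big|\le C\varepsilon a+C\Lambda^3a^2. \tag{16}$$

*Step 4: Conclusion.* We have $\varphi(0)=\chi\,\ell(V)\cos(k\xi\cdot\mathbf x)$ and
$$U_0=V+a\,g_n\cos(k\xi\cdot\mathbf x)\,\mathbf e+(U_0-V_n).$$
Using $\ell\cdot\mathbf e=1$, (11) and (12), we get
$$\int U_0\cdot\varphi(0)\,d\mathbf x=\frac a2\int\chi g_n\,d\mathbf x+O(k^{-3/4})\ge\frac a4 .$$
Together with (16), this gives $\frac14\le C\varepsilon+C\Lambda^3a$. If we fix $\varepsilon$ with $C\varepsilon\le\frac18$, this is false for large $n$ by (10). ∎

*Proof of Theorem 1(b).* The intervals $(t_{n+1},t_n)$ are disjoint. Lemma 4 and (10) therefore give $\int_0^TG^2\,dt=\infty$, contradicting $Z\in L^2(0,T;H^1)$. Since $\eta$ can be taken arbitrarily small, the theorem follows. ∎

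The argument is local. It does not use the boundary conditions, and it holds for every value of $\beta$.

### 4.4. Weak-strong uniqueness

*Proof of Theorem 2.* Inequality (5) was proved in Section 4.2. Let $w^*=E'(U^*)$, let $J^*$ be the flux of $U^*$, and set
$$H(t)=\int_\Omega\big(E(U)-E(U^*)-w^*\cdot(U-U^*)\big)\,d\mathbf x.$$
The range of $U^*$ is compact in $\mathcal M$, so $H$ is comparable to $\|U-U^*\|_{L^2}^2$. Combining (5) with the equation for $U$ tested by $w^*$, we find
$$H(t)\le H(0)+\int_0^t\!\!\int_\Omega\Big(R-\frac h2D-J:\nabla w^*-\partial_tU^*\cdot E''(U^*)(U-U^*)\Big)\,d\mathbf x\,dt'.$$

Choose $\zeta\in C_c^\infty(\mathcal M)$ equal to $1$ on an $\epsilon$-neighbourhood of the range of $U^*$, and let $\Theta=\zeta(U)(w-w^*)$. Since $\zeta(U)$ and $\zeta(U)w$ are smooth functions of $Z$, we have $\Theta\in L^2(0,T;H^1)$ and
$$|\nabla\Theta|\le C(1+|\nabla Z|),\qquad|\Theta-E''(U^*)(U-U^*)|\le C|U-U^*|^2 .$$
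Testing the equation for $U^*$ with $\Theta$ leads to
$$H(t)\le H(0)+\int_0^t\!\!\int_\Omega\big(I+C|U-U^*|^2\big)\,d\mathbf x\,dt',\qquad I=R-\frac h2D-J:\nabla w^*-J^*:\nabla\Theta .$$

Where $|U-U^*|<\epsilon$, we have $I=(J-J^*):\nabla(w-w^*)$ and
$$J-J^*=-\frac h2M(U)\nabla(w-w^*)+O(|U-U^*|).$$
There $M(U)$ is uniformly positive definite, so Young's inequality gives $I\le C|U-U^*|^2$. Elsewhere,
$$I\le C(1+|\nabla Z|)-\frac h2c_1|\nabla Z|^2\le C\le C\epsilon^{-2}|U-U^*|^2 .$$
Gronwall's lemma concludes the proof. ∎

## 5. Examples and remarks

**Example I: The modelling range.** In [4] the rates satisfy $0\le\gamma_1,\gamma_2\le1$ and $0\le\alpha\le\frac12$. By Theorem 1, the complete system is solvable for all these rates and all data if and only if $\gamma_0\ge\frac14$. The truncated system is solvable for all data if and only if $\gamma_0>0$ and $\alpha\le1$.

**Example II: Lane formation.** The lane simulations in [4, Section 5.2] use the truncated system with $\gamma_0=0.001$, $\gamma_1=0.5$, $\gamma_2=0.4$ and $\alpha=0.2$. This case is covered by Theorem 1(a). For the complete system the same values give
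$$(\gamma_1-\gamma_2)^2=0.01>0.0064=8\gamma_0(1-\alpha),$$
so Theorem 1(b) applies. Discarding the mixed derivatives therefore changes the solvability of the problem at these parameters.

**Remark.** The data in Theorem 1(b) are continuous but not smooth, and we do not decide whether smooth data always admit weak solutions beyond the threshold. In the degenerate case $\gamma_0=\delta=0$, the theorem excludes solutions in the class defined above, but not a weaker notion without $H^1$ regularity in $y$. Uniqueness of weak solutions in the absence of a Lipschitz solution remains open.
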